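\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{float}
\usepackage{enumitem}

\newcommand{\exc}{\mathit{excess}}
\newcommand{\net}{\mathit{net}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{invariant}[theorem]{Invariant}

\floatstyle{ruled}
\newfloat{algorithm}{H}{loa}
\floatname{algorithm}{Algorithm}

\newlist{lines}{enumerate}{3}
\setlist[lines]{nolistsep,label*=\arabic*.}

\title{Multiple-source multiple-sink planar maximum flow\\ by vertex elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Nussbaum's theorem that a maximum flow from many sources to many sinks in a directed planar graph can be found in $O(n^{3/2}\log^2 n)$ time. Our algorithm repeats one operation: a vertex passes as much of its excess or deficit as it can to the vertices that remain, and is then eliminated. Cycle separators determine the order of the eliminations, and each elimination consists of a few single-source single-sink flow computations. Correctness follows from a single invariant, and the running time is $O(n^{3/2}\log n)$. Faster algorithms are known; our contribution is the simpler algorithm and proof.
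\end{abstract}

\section{Introduction}

In the \emph{multiple-source multiple-sink maximum flow} problem we are given a directed graph with capacities on its arcs, a set $S$ of sources and a set $T$ of sinks, and we want to route as much flow as possible from $S$ to $T$. In a general graph one may merge all the sources into one vertex and all the sinks into another \cite{FF62}. In a \emph{planar} graph with $n$ vertices, the problem with one source and one sink can be solved in $O(n\log n)$ time \cite{BK09,E10}, but merging the terminals may destroy planarity, so this bound does not carry over.

Miller and Naor \cite{MN95} treated the cases in which the terminals lie on few faces or have prescribed demands. For many sources and one sink, Borradaile and Wulff-Nilsen \cite{BW10} and Klein and Mozes \cite{KM10} obtained $O(n^{3/2}\log n)$ time algorithms. Nussbaum \cite{N10} used these algorithms inside a recursion of Miller and Naor to solve the unrestricted problem in $O(n^{3/2}\log^2 n)$ time. Mozes \cite{Mo10} simplified the recursion and improved the bound to $O(n^{3/2}\log n)$. His algorithm still calls a multiple-source single-sink algorithm, which has a separator recursion and an analysis of its own.

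Borradaile, Klein, Mozes, Nussbaum and Wulff-Nilsen \cite{BKMNW} removed this dependence and reached $O(n\log^3 n)$ time, a bound that Gawrychowski and Karczmarz \cite{GK18} improved to $O(n\log^3 n/(\log\log n)^2)$. The algorithm of \cite{BKMNW} contracts a separating cycle into a special vertex and recurses on both sides. It then repairs the flow with four procedures, which move flow along the cycle, from the cycle to earlier special vertices, from these vertices to the cycle, and between the cycle and the terminals. It also alternates between two kinds of separators, so that there are at most six special vertices. This structure remains even if one gives up the data structures that make the algorithm near-linear.

In this paper we prove Nussbaum's theorem, with the bound $O(n^{3/2}\log n)$, using a single repair operation. We treat the earlier special vertices and the unprocessed part of the cycle as one set. Each vertex of the cycle in turn sends what it can to this set, or draws what it can from it, and keeps any imbalance that is left. The recursion does not distinguish terminals from other vertices, and flow conservation is restored only once, at the very end. We also make no effort to keep the number of special vertices constant, since it grows by at most one per level while the graphs shrink geometrically. We need no multiple-source subroutine, no planar duality and no path decomposition of flows. Our tools are cycle separators, single-source single-sink planar flow, and cancellation of flow cycles. Each of \cite{N10,Mo10,BKMNW} uses all three as well, directly or through its subroutines.

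Most of the individual ideas come from these earlier works. The recursion on a contracted cycle is from \cite{BKMNW}. Passing the imbalance of a separator vertex to the later vertices of the separator is from \cite{N10,Mo10}, and Invariant~\ref{inv} is a restatement, in terms of cuts, of the reachability conditions maintained there and in \cite{BKMNW}. Running a bounded single-source single-sink flow from every separator vertex appears in \cite{BW10,KM10}, and \cite{BW10} also argues with cuts that stay saturated. Finding a minimum cut with a pseudoflow and recovering a flow afterwards is the approach of Hochbaum \cite{H08}, and the recovery step is standard \cite{JV82,BKMNW}. The order of the eliminations is a nested dissection order \cite{LRT79}. What we add is the observation that the one operation of Section~\ref{sec:elim} can do the work of all the other stages.

\section{Preliminaries}

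Let $G=(V,E)$ be a simple directed planar graph with $n\ge 2$ vertices, given with an embedding. Each arc $e$ has a finite real capacity $c(e)\ge 0$. We assume that the reverse of every arc is present, with capacity $0$ if necessary, and we call a pair of opposite arcs an \emph{edge}. Connectivity always refers to the edges, whatever their capacities. The sets $S,T\subseteq V$ are disjoint, and their vertices are the \emph{terminals}. Arithmetic operations and comparisons take unit time.

A \emph{pseudoflow} is a real function $f$ on the arcs with $f(u,v)=-f(v,u)$ and $f(u,v)\le c(u,v)$ for every arc $(u,v)$. The \emph{net inflow} of a vertex $v$ is $\net_f(v)=\sum_{(u,v)\in E}f(u,v)$. For $X\subseteq V$ we write $\net_f(X)=\sum_{v\in X}\net_f(v)$. Opposite arcs inside $X$ cancel in this sum, so
\begin{equation}\label{eq:cut}
  \sum_{e \text{ leaving } X} f(e) \;=\; -\net_f(X) \;=\; \net_f(V\setminus X).
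\end{equation}
A \emph{flow} from $S$ to $T$ is a pseudoflow whose net inflow is $0$ at every non-terminal. Its \emph{value} is $\net_f(T)$, and a \emph{maximum flow} is a flow of largest value.

An arc $e$ is \emph{saturated} if $f(e)=c(e)$, and \emph{residual} otherwise. A vertex \emph{reaches} another if a path of residual arcs, possibly empty, leads from the first to the second. Under a maximum flow no source reaches a sink \cite{FF62}. The \emph{residual network} $G_f$ is the graph $G$ with capacities $c-f$. If $g$ is a pseudoflow in $G_f$, then $f+g$ is a pseudoflow in $G$, and the two have the same residual arcs.

We use two known flow algorithms.

\begin{theorem}[Borradaile and Klein \cite{BK09}]\label{thm:st}
A maximum flow from one source to one sink in a directed planar graph with $n$ vertices can be found in $O(n\log n)$ time.
\end{theorem}

\begin{theorem}[Sleator and Tarjan \cite{ST83}]\label{thm:acyclic}
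Given a pseudoflow in a graph with $m$ arcs, one can cancel cycles of flow in $O(m\log m)$ time, and so obtain a pseudoflow with the same net inflow at every vertex in which the arcs of positive flow form an acyclic graph.
\end{theorem}

\subsection{Cycle separators and contraction}

A simple plane graph can be triangulated in linear time by adding edges. We give the new arcs capacity $0$, so they never carry flow and are never residual.

\begin{theorem}[Miller \cite{M86}]\label{thm:sep}
In a simple triangulated plane graph with $n$ vertices, one can find in $O(n)$ time a simple cycle of $O(\sqrt n)$ vertices that has at most $2n/3$ vertices strictly inside it and at most $2n/3$ vertices strictly outside it.
\end{theorem}

To \emph{contract} one or more disjoint connected sets of vertices, we replace each set by a single vertex, delete the arcs inside it, and merge parallel arcs by adding their capacities. The result is again simple and planar. A pseudoflow in the contracted graph can be \emph{lifted} to the original graph: we put $0$ on the deleted arcs, and we split the flow of each merged edge, in its non-negative direction, among the original arcs within their capacities. Both operations take linear time. Lifting preserves the net inflow of every uncontracted vertex, and if a merged arc is saturated, then so are all the arcs it came from.

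\section{Closed sets}\label{sec:closed}

A set of vertices is \emph{closed} under a pseudoflow if no residual arc leaves it. A union of closed sets is closed, and so is the set of vertices that a given vertex reaches. The next lemma is all we need to know about adding flows.

\begin{lemma}\label{lem:closed}
Let $X$ be closed under $f$, and let $g$ be a pseudoflow in $G_f$ with $\net_g(X)\le 0$. Then $X$ is closed under $f+g$.
\end{lemma}
\begin{proof}
Every arc $e$ that leaves $X$ has capacity $0$ in $G_f$, so $g(e)\le 0$. By \eqref{eq:cut} these values have a non-negative sum, so they are all $0$.
\end{proof}

Instead of working with sources and sinks, we give each vertex $v$ a real \emph{supply} $b(v)$, and define its \emph{excess} as $\exc_f(v)=b(v)+\net_f(v)$. In the input graph we take $b=M$ on $S$, $b=-M$ on $T$, and $b=0$ elsewhere, where $M$ is larger than the sum of all the capacities.

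The algorithm keeps a set $U$ of vertices that have not been eliminated. Their excesses are unrestricted, while the other vertices obey the following invariant.

\begin{invariant}\label{inv}
There are disjoint sets $A,B\subseteq V\setminus U$ such that:
\begin{enumerate}[label=(\alph*),nolistsep]
  \item $A$ and $V\setminus B$ are closed under $f$;
  \item every vertex of $V\setminus U$ with positive excess is in $A$, and every vertex of $V\setminus U$ with negative excess is in $B$.
\end{enumerate}
\end{invariant}

In this case we say that the triple $(f,A,B)$ is \emph{settled outside $U$}. For example, $(0,\emptyset,\emptyset)$ is settled outside $V$. Once $U$ is empty, a maximum flow is easy to recover.

\begin{lemma}\label{lem:recover}
Given a triple $(f,A,B)$ that is settled outside $\emptyset$ in the input graph, we can find a maximum flow from $S$ to $T$ in $O(n\log n)$ time.
\end{lemma}
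\begin{proof}
By the choice of $M$, sources have positive excess and sinks have negative excess. Thus $A$ contains $S$ and avoids $T$. By (b), a non-terminal $v$ has $\net_f(v)\ge 0$ if $v\in A$, and $\net_f(v)\le 0$ if $v\notin A$. We apply Theorem~\ref{thm:acyclic} to $f$. This changes no net inflow, so $A$ stays closed by Lemma~\ref{lem:closed}. Let $D$ be the acyclic graph of arcs with positive flow. The arcs that leave $A$ are saturated, so no arc of $D$ enters $A$.

We scan $A$ in reverse topological order of $D$. If the current vertex $v$ has $\net_f(v)>0$, we lower the flow on the arcs of $D$ that enter $v$, keeping it non-negative, until $\net_f(v)=0$. The only other effect is to raise the net inflow of vertices of $A$ that are still to be scanned. Hence every non-terminal in $A$ ends with net inflow $0$. Symmetrically, we scan $V\setminus A$ in topological order, and remove negative net inflow by lowering the flow on outgoing arcs of $D$. The two scans take linear time and change no arc between $A$ and $V\setminus A$.

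Now $f$ is a flow that saturates every arc leaving $A$. By \eqref{eq:cut}, the value of any flow from $S$ to $T$ is its total on these arcs, so $f$ is maximum.
\end{proof}

\section{The algorithm}\label{sec:alg}

Suppose that $(f,A,B)$ is settled outside $U$ and that $v\in U$. To \emph{eliminate} $v$ is to update the triple so that it is settled outside $U\setminus\{v\}$. In Section~\ref{sec:elim} (Lemma~\ref{lem:elim}) we show how to do this in $O((k+1)N\log N)$ time in a planar graph with $N$ vertices, where $k$ is the number of connected components of the subgraph induced by $U\setminus\{v\}$.

Eliminating all the vertices in any order would solve the problem. Cycle separators let us perform most of the eliminations in small graphs, with small $k$. Algorithm~\ref{alg:settle} takes a planar graph $G$ with capacities and supplies, and a set $Z$ of vertices that it must not eliminate.

\begin{algorithm}
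  \begin{lines}
    \item If $G$ has fewer than $12$ vertices, let $P$ be a list of all of them, let $(f,A,B)\leftarrow(0,\emptyset,\emptyset)$, and go to Step 5.
    \item Triangulate $G$ and find a cycle as in Theorem~\ref{thm:sep}. Let $P$ list its vertices in cyclic order, and let $X_1$ and $X_2$ be the sets of vertices strictly inside and strictly outside it.
    \item For $i=1,2$ do:
    \begin{lines}
      \item Form $G_i$ from the subgraph induced by $X_i\cup P$ by contracting $P$ into a vertex $z_i$ of supply $0$.
      \item Let $(f_i,A_i,B_i)\leftarrow\textsc{Settle}\bigl(G_i,\,(Z\cap X_i)\cup\{z_i\}\bigr)$.
    \end{lines}
    \item Let $f$ be the sum of the lifts of $f_1$ and $f_2$, each extended by $0$ to all of $G$. Let $A\leftarrow A_1\cup A_2$ and $B\leftarrow B_1\cup B_2$.
    \item Let $U\leftarrow Z\cup P$. For every $v\in P\setminus Z$, in the order of $P$, eliminate $v$ and remove it from $U$.
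    \item Return $(f,A,B)$.
  \end{lines}
  \caption{$\textsc{Settle}(G,Z)$}\label{alg:settle}
\end{algorithm}

If $G$ has $N\ge 12$ vertices, then each $G_i$ has at most $2N/3+1\le 3N/4$ vertices, so the recursion terminates.

\begin{lemma}\label{lem:correct}
$\textsc{Settle}(G,Z)$ returns a triple that is settled outside $Z$.
\end{lemma}
\begin{proof}
It suffices to show that the triple is settled outside $Z\cup P$ when Step 5 begins, since that step eliminates exactly $P\setminus Z$. This is trivial if we come from Step 1.

Otherwise, by induction, $A_i$ and $B_i$ are disjoint subsets of $X_i\setminus Z$. So $A$ and $B$ are disjoint and avoid $Z\cup P$. No edge joins $X_1$ to $X_2$, so on every arc incident to $X_i$ the pseudoflow $f$ equals the lift of $f_i$. Each vertex of $X_i$ therefore has the same excess under $f$ as under $f_i$, which gives (b). An arc of $G$ that leaves $A_i$ or enters $B_i$ comes from lifting an arc of $G_i$ that does the same. That arc is saturated by $f_i$, which gives (a).
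\end{proof}

To find a maximum flow, we call $\textsc{Settle}(G,\emptyset)$ on the input graph and apply Lemma~\ref{lem:recover} to the result.

It remains to bound the running time. A call at depth $d$ of the recursion has $|Z|\le d$, and its graph has $N\le(3/4)^d n$ vertices. If $N<12$, the call takes constant time. Otherwise, when it eliminates $v$, the set $U\setminus\{v\}$ is the union of $Z$ and the vertices that follow $v$ in $P$. The latter, if there are any, form a path, so $k\le d+1$. There are $O(\sqrt N)$ eliminations, and the other steps take linear time. Apart from its recursive calls, the call thus takes $O((d+1)N^{3/2}\log n)$ time.

The graphs $G_1$ and $G_2$ together have $N-|P|+2\le N$ vertices, so the values of $N$ at any one depth sum to at most $n$. Hence the values of $N^{3/2}$ at depth $d$ sum to at most $n\sqrt{(3/4)^d n}$, and the total time is
\[
  O\Bigl(n^{3/2}\log n\,\sum_{d\ge 0}(d+1)(3/4)^{d/2}\Bigr)=O(n^{3/2}\log n).
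\]

\begin{theorem}\label{thm:main}
In a directed planar graph with $n$ vertices and non-negative real capacities, a maximum flow from any set of sources to any disjoint set of sinks can be found deterministically in $O(n^{3/2}\log n)$ time, and in particular in $O(n^{3/2}\log^2 n)$ time.
\end{theorem}

\section{Eliminating a vertex}\label{sec:elim}

We now give the procedure used in Step 5 of Algorithm~\ref{alg:settle}. Let $G=(V,E)$ be a planar graph with $N$ vertices, let $(f,A,B)$ be settled outside $U$, and let $v\in U$. Put $W=U\setminus\{v\}$, and let $k\ge 0$ be the number of connected components of the subgraph induced by $W$.

We may assume that $\exc_f(v)\ge 0$. Indeed, Invariant~\ref{inv} is preserved if we exchange the capacities of every two opposite arcs, negate $f$ and $b$, and exchange $A$ with $B$. This transformation negates every excess, and we can undo it after the elimination.

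The procedure sends as much of the excess of $v$ as possible to $W$. It does not matter which vertices of $W$ receive the flow, so each component of $W$ can serve as a single sink.

\begin{algorithm}
  \begin{lines}
    \item Form $H$ from $G_f$ by contracting the components of $W$ into vertices $t_1,\dots,t_k$. Add a new vertex $s$, an arc $(s,v)$ of capacity $\exc_f(v)$, and its reverse of capacity $0$.
    \item Let $h\leftarrow 0$. For $j=1,\dots,k$, add to $h$ a maximum flow from $s$ to $t_j$ in $H_h$.
    \item Discard $s$, lift $h$ to a pseudoflow $g$ in $G_f$, and let $f\leftarrow f+g$.
    \item If $\exc_f(v)>0$, add to $A$ all the vertices that $v$ reaches under $f$.
  \end{lines}
  \caption{Eliminating a vertex $v$ of non-negative excess}\label{alg:elim}
\end{algorithm}

\begin{lemma}\label{lem:elim}
Algorithm~\ref{alg:elim} runs in $O((k+1)N\log N)$ time, and the resulting triple is settled outside $W$.
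\end{lemma}
\begin{proof}
The graph $H$ is planar, since $s$ has only one neighbor. Step 2 applies Theorem~\ref{thm:st} $k$ times, and the other steps take linear time.

We first claim that after Step 2 the vertex $s$ reaches no $t_j$ in $H$. Just after iteration $j$, the set $Y$ of vertices that $s$ reaches is closed and does not contain $t_j$. Every later flow has non-negative value and its source is in $Y$, so its net inflow to $Y$ is at most $0$. By Lemma~\ref{lem:closed} the set $Y$ stays closed, which proves the claim.

The pseudoflow $g$ has net inflow $0$ at every vertex outside $U$, so Step 3 changes no excess outside $U$. Since $A$ and $B$ avoid $U$, we also have $\net_g(A)=0$ and $\net_g(V\setminus B)=-\net_g(B)=0$. By Lemma~\ref{lem:closed}, both $A$ and $V\setminus B$ stay closed. Thus the triple is still settled outside $U$, and only $v$ remains to be considered.

As $h$ has net inflow $0$ at $v$, Step 3 lowers the excess of $v$ by $h(s,v)$. The new excess is therefore the unused capacity of the arc $(s,v)$. If it is $0$, we are done. Otherwise it is positive and $(s,v)$ is residual. Let $R$ be the closed set of vertices that $v$ reaches in Step 4. This set avoids $B$, because $v$ lies in the closed set $V\setminus B$. It also avoids $W$: a residual path from $v$ to $W$, cut off at its first vertex in $W$, would give a residual path in $H$ from $s$ to some $t_j$, contrary to the claim. So $A\cup R$ is closed, contains $v$, and avoids both $B$ and $W$. Hence $(f,A\cup R,B)$ is settled outside $W$.
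\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The running time is dominated by the $O(\sqrt N)$ separate eliminations on each cycle, each of which works on the whole graph of its call. The near-linear bound of \cite{BKMNW} comes from processing a cycle with an implicit representation of the flow, which we have given up in exchange for the shorter proof.

\end{document}
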